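\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cls}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{ex}[defin]{Example}
\newtheorem{claim}{Claim}

\begin{document}

\title{Countable Homogeneous Structures with Infinite Distinguishing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distinguishing number of a structure is the least number of colours in a colouring of its points that only the identity automorphism preserves. Laflamme, Nguyen Van Th\'e and Sauer found it for the countable homogeneous graphs and directed graphs, using the known lists of these structures.

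\noindent We characterize the structures with infinite distinguishing number among all countable $\omega$-categorical structures, primitive or not, and hence among all homogeneous structures in a finite relational signature. They are those whose automorphism group has a locally normal subgroup of Jordan type. Every such structure has a definable set which, modulo finite blocks, is a pure set or carries one of the structures in the Adeleke--Macpherson classification of Jordan groups. When algebraic closure is a geometry, for instance under strong amalgamation, all the other structures have distinguishing number two.
\end{abstract}

\section{Introduction}

A colouring of a structure $\mathfrak A$ is {\em distinguishing} if no automorphism other than the identity preserves every colour. Following Michael Albertson and Karen Collins \cite{AC}, the least number of colours needed is called the {\em distinguishing number} $D(\mathfrak A)$. It depends only on the permutation group $\Aut(\mathfrak A)$.

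For finite primitive groups the obstructions are known. Peter Cameron, Peter Neumann and Jan Saxl \cite{CNS} showed that two colours suffice except for the symmetric groups, the alternating groups and finitely many others, which \'Akos Seress \cite{Se} listed. In infinite degree new obstructions appear. Claude Laflamme, Lionel Nguyen Van Th\'e and Norbert Sauer \cite{LNS} found that the rational order, the dense local order $\mathbb Q^*$ and the directed graph $S(3)$ need infinitely many colours, while most homogeneous directed graphs need two. They conjectured that $2$ and $\omega$ are the only values for primitive countably infinite homogeneous structures. Later work has dealt with primitive graphs of infinite diameter \cite{STW}, countable groups of infinite motion \cite{ISTW}, Urysohn spaces \cite{BLPS} and locally finite graphs \cite{Ba}. Deborah Lockett and Dugald Macpherson \cite{LM} related the problem to orbit equivalence.

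Our aim is to say which structures need infinitely many colours, without any list of the structures themselves. We do this for all $\omega$-categorical structures. We first fix the notation needed to state the result; see \cite{Ca} for background.

Throughout, $\mathfrak A$ is an $\omega$-categorical structure on a countably infinite set $X$, and $G=\Aut(\mathfrak A)$. Equivalently, $G$ is a closed permutation group with finitely many orbits on each $X^n$. Every countably infinite homogeneous structure in a finite relational signature is of this kind. We write $H_{(F)}$ and $H_{\{F\}}$ for the pointwise and setwise stabilizers of $F$ in $H$, and use abbreviations such as $H_{(E,a)}$ for $H_{(E\cup\{a\})}$. The letters $E$ and $E'$ always denote finite subsets of $X$.

A subset of $X^n$ is {\em definable over $E$} if it is invariant under $G_{(E)}$. For given $E$ and $n$ there are finitely many such sets. A {\em piece} is an infinite subset of $X$ definable over some $E$. The {\em algebraic closure} $\acl(E)$ is the union of the finite orbits of $G_{(E)}$ on $X$; its size is bounded in terms of $|E|$. The {\em class} of a point $a$ is
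\[
\cls a=\{b : b\in\acl(a)\text{ and }a\in\acl(b)\}.
\]
The classes partition $X$, and we let $\kappa$ be their largest size.

\begin{defin}
A point $a$ is {\em free} if $a\in\acl(E)$ holds only when $E$ meets $\cls a$.
\end{defin}

\noindent If $\mathfrak A$ is homogeneous with strong amalgamation, then $\acl(E)=E$ for all $E$, and every point is free.

A subgroup of $G$ is {\em locally normal} if it is normalized by some $G_{(E)}$. If a group $R$ acts on a set $O$, then $J\subseteq O$ is a {\em Jordan set} for this action if $|J|>1$ and $R_{(O\setminus J)}$ is transitive on $J$.

\begin{defin}\label{defin:jordan}
A locally normal subgroup $R$ of $G$ is of {\em Jordan type} if:
\begin{enumerate}
\item $R$ has at least one, but only finitely many, infinite orbits on $X$.
\item These orbits consist of free points.
\item If $O$ is one of them, then every piece in $O$ contains an infinite Jordan set for the action of $R$ on $O$.
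\end{enumerate}
\end{defin}

\begin{thm}\label{thm:main}
A countable $\omega$-categorical structure has infinite distinguishing number if and only if its automorphism group has a subgroup of Jordan type.
\end{thm}

We say that $\acl$ is a {\em geometry} if $\acl(a)=\{a\}$ for all $a$, and $a\in\acl(E,b)\setminus\acl(E)$ implies $b\in\acl(E,a)$.

\begin{thm}\label{thm:two}
If $\acl$ is a geometry and $G$ has no subgroup of Jordan type, then $D(\mathfrak A)=2$.
\end{thm}

Infinite primitive Jordan groups were classified by Samson Adeleke and Dugald Macpherson \cite{AM}. Theorem \ref{thm:main} therefore gives an infinite counterpart of the Cameron--Neumann--Saxl theorem, in which order-like and tree-like groups join the symmetric group (Corollary \ref{cor:list}).

We use two known results. The first is Neumann's separation lemma, and the second is due to Leonid Brailovsky, Dmitrii Pasechnik and Cheryl Praeger. The word ``almost'' always means ``with finitely many exceptions''.

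\begin{lem}\label{lem:neumann} \cite{Ca}
If $A,B\subseteq X$ are finite and every point of $A$ has an infinite orbit under the group $H$, then $hA\cap B=\emptyset$ for some $h\in H$.
\end{lem}

\begin{thm}\label{thm:bpp} \cite{BPP}
If a group $H$ acts on $X$ and $|hN\setminus N|$ has a finite bound independent of $h\in H$, then $N$ is almost equal to an $H$-invariant set.
\end{thm}

\noindent The bound is automatic if $H\le G$, the set $N$ is definable over $E$, and every $hN\setminus N$ is finite, since then $hN\setminus N\subseteq\acl(E,hE)$. We also note that if $R$ is normalized by $G_{(E)}$ and $B$ is finite, then the orbit $R_{(B)}a$ is definable over $E\cup B\cup\{a\}$. In particular the finite orbits of a locally normal subgroup have bounded size.

Section \ref{section:types} contains the colouring tools. In Section \ref{section:jordan} we show that a subgroup of Jordan type defeats every finite colouring. For the converse we fix the points that are not free in Section \ref{section:algebraic}, and treat the free points in Section \ref{section:free}. Section \ref{section:examples} gives consequences and examples.

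\section{Permutation groups and spaces of types}\label{section:types}

Let $\ov X$ be the space of ultrafilters on the countable Boolean algebra of definable subsets of $X$. It is a compact metrizable space on which $G$ acts by homeomorphisms, and $X$ is a dense set of isolated points in it. The elements of $\Sigma=\ov X\setminus X$ are called {\em types}. For a definable set $N$ let $\ov N$ be its closure and $[N]=\ov N\cap\Sigma$. The non-empty clopen subsets of $\Sigma$ are the sets $[N]$ with $N$ a piece. The piece $N$ is {\em minimal} if $[N]$ is a single point, that is, if $N$ contains no two disjoint pieces.

Let $\Sigma_0$ be the complement in $\Sigma$ of the closure of the set of isolated points of $\Sigma$. A set $T\subseteq\ov X$ is {\em thin} if every piece $P$ with $[P]\subseteq\Sigma_0$ contains a piece $N$ with $\ov N\cap T=\emptyset$. Finite sets are thin, and so are finite unions of thin sets. A set $F\subseteq\Sigma$ is thin exactly when $F\cap\Sigma_0$ is nowhere dense in $\Sigma$. A family of pieces is {\em dense in $P$} if every piece in $P$ contains a member of the family.

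A subgroup of $G$ is {\em attainable} if it contains the stabilizer of a colouring with finitely many colours. Finite intersections of attainable subgroups are attainable. If an attainable subgroup has orbits of bounded size on a $G$-invariant set $B$, then $G_{(B)}$ is attainable, as we may colour each of these orbits injectively.

\begin{lem}\label{lem:mark}
\begin{enumerate}
\item There is $S\subseteq X$ such that $G_{\{S\}}$ fixes $\Sigma\setminus\Sigma_0$ pointwise.
\item If $F\subseteq\Sigma_0$ is thin, there is $S\subseteq X$ such that $G_{\{S\}}$ fixes $F$ pointwise. If $F\subseteq[Z]$ with $Z$ definable, we can take $S\subseteq Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $p$ be an isolated type, say $\{p\}=[N]$. By Theorem \ref{thm:bpp} the stabilizer of $p$ has an orbit $A_p$ almost equal to $N$. This orbit is unique, so $gA_p=A_{gp}$ for $g\in G$. Any two of the sets $A_p$ have finite intersection. Treating them in turn, we can choose $S$ so that the numbers $|S\cap A_p|$ are finite and distinct. Then $G_{\{S\}}$ fixes all isolated types, and hence their limits.

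(2) We label types by Cantor--Bendixson ranks, a device that goes back to \cite{MS}. Assume $F\ne\emptyset$. Let $f_1,f_2,\dots$ list a countable dense subset of $F$, each term infinitely often. Choose pairwise disjoint non-empty clopen sets $M_j\subseteq\Sigma_0\setminus F$ with $M_j$ inside the ball of radius $1/j$ about $f_j$. Let $C_j\subseteq M_j$ be the union of a Cantor set and a copy of the ordinal space $\omega^j+1$, meeting only in the top point $p_j$ of the latter. Let $C$ be the closure of $\bigcup_jC_j$.

The scattered part of $C$ consists of the copies of the ordinals $\omega^j$. Every point of $C\setminus\bigcup_jC_j$ is a limit of scattered points of each finite rank. Hence $p_j$ is the only point of the perfect kernel of $C$ which is a limit of scattered points of rank $j-1$ but not of rank $j$. A homeomorphism preserving $C$ therefore fixes every $p_j$, and so fixes $F$ pointwise.

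Finally let $(c_k)$ list a dense subset of $C$, each term infinitely often, and choose $x_k\in X$ within $1/k$ of $c_k$. The set of accumulation points of $S=\{x_k:k\ge1\}$ is $C$, so $G_{\{S\}}$ preserves $C$. If $F\subseteq[Z]$, all choices can be made in $\ov Z$.
\end{proof}

The next lemma applies the usual diagonal argument for infinite motion \cite{ISTW} to cosets.

\begin{lem}\label{lem:generic}
Let $\mathcal H$ be a countable family of subgroups of $G$. There is a $2$-colouring of $X$ such that the following hold for all $E$, whenever $g\in H\in\mathcal H$ and $g$ preserves the colouring.
\begin{enumerate}
\item $g$ maps almost every finite orbit of $H_{(E)}$ onto itself.
\item If $H_{(E)}$ acts trivially on $[Q]\subseteq\Sigma_0$, then so does $g$.
\end{enumerate}
\end{lem}

\begin{proof}
For an orbit $O$ of $H_{(E)}$, the set $gO$ depends only on the coset $gH_{(E)}$. List the countably many cosets for which (1) fails. For each in turn take a finite orbit $O$ with $gO\ne O$ and $O\cup gO$ still uncoloured. Colour $O$ red and a point of $gO\setminus O$ blue. Any completion satisfies (1).

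For (2), enlarge $E$ so that it defines $Q$, and let $K\ge H_{(E)}$ be the kernel of the action of $G_{(E)}$ on $[Q]$. By Theorem \ref{thm:bpp}, every piece $M\subseteq Q$ is almost equal to a $K$-invariant set. An infinite orbit of $K$ in $Q$ would therefore be a minimal piece, which is impossible. So $M$ is almost a union of finite orbits of $H_{(E)}$, and $[gM]=[M]$ by (1).
\end{proof}

\begin{lem}\label{lem:bounded}
Let $H\le G$ and let $m$ be an integer. Suppose that the pieces having no $m+1$ pairwise disjoint images under $H$ are dense in the piece $P$. Then $H_{(E)}$ acts trivially on $[Q]$ for some $E$ and some piece $Q\subseteq P$.
\end{lem}

\noindent The hypothesis holds if the points of $P$, or those of $[P]$, have $H$-orbits of size at most $m$.

\begin{proof}
If $p\in[P]$ has distinct images $p=h_1p,\dots,h_rp$ with $h_1=1$, then some piece $Q\subseteq P$ with $p\in[Q]$ has $h_1Q,\dots,h_rQ$ pairwise disjoint. The same holds for the subsets of $Q$, so $r\le m$. Choose $p$ with $r$ largest. Then the orbit of any $q\in[Q]$ is $\{h_1q,\dots,h_rq\}$, and meets $[Q]$ only in $q$. Take $E$ defining $Q$.
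\end{proof}

\begin{lem}\label{lem:thinning}
Let $\mathcal N$ be a family of pieces dense in a piece $P$, let $s_N\in\ov X$ for $N\in\mathcal N$, and let $\mathcal D$ be any family of pieces. There is $\mathcal N'\subseteq\mathcal N$, dense in some piece of $P$, such that one of the following holds.
\begin{enumerate}
\item For some $M\in\mathcal D$ we have $s_N\in\ov M$ for all $N\in\mathcal N'$.
\item For each $M\in\mathcal D$ we have $s_N\in\ov M$ for only finitely many $N\in\mathcal N'$.
\end{enumerate}
\end{lem}

\begin{proof}
List $\mathcal D$ as $M_1,M_2,\dots$ and put $\mathcal N_j=\{N\in\mathcal N:s_N\in\ov{M_j}\}$. If (1) cannot be achieved, then for each $j$ every piece in $P$ contains a piece which contains no member of $\mathcal N_j$. Hence the $k$-th piece in $P$ contains a member of $\mathcal N\setminus(\mathcal N_1\cup\dots\cup\mathcal N_k)$. These members satisfy (2).
\end{proof}

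\section{Subgroups of Jordan type}\label{section:jordan}

\begin{lem}\label{lem:orbit}
Let $R$ be locally normal, and let $a$ be a free point with infinite $R$-orbit. If $G_{(E)}$ normalizes $R$, $B$ is finite and $a\notin\acl(E,B)$, then $R_{(B)}a$ is infinite.
\end{lem}

\begin{proof}
Otherwise every $x$ in the piece $P=G_{(E,B)}a$ has $Rx$ infinite and $R_{(B)}x$ finite. For $h\in R$, the finite set $hR_{(B)}x$ is definable over $E\cup B\cup hB\cup\{x\}$. Since $hx$ is free, either $hx\in\cls x$ or $hx\in\acl(E,B,hB)$. So the number of $x\in P$ with $hx\notin\cls x$ is bounded independently of $h$. This contradicts Lemma \ref{lem:neumann}.
\end{proof}

The following proof ends with the back and forth argument used for $\mathbb Q$ in \cite{LNS}. Its first two steps adapt the standard commutator argument for groups with small supports and an argument of Mikl\'os Ab\'ert \cite{Ab}.

\begin{thm}\label{thm:infinite}
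If $G$ has a subgroup of Jordan type, then $D(\mathfrak A)=\omega$.
\end{thm}

\begin{proof}
Let $R$ be such a subgroup, which we may take to be closed, with infinite orbits $O_1,\dots,O_m$. Fix a finite colouring. Call a piece $N$ of free points {\em uniform over $E$} if, whenever a tuple $t$ enumerates a class meeting $N$, every infinite definable subset of $G_{(E)}t$ contains a tuple coloured like $t$. This persists when $E$ is enlarged, so finite unions of uniform pieces are uniform.

Every piece $P$ of free points contains a uniform piece. Indeed, among the infinite definable sets of enumerations of classes with first entry in $P$, choose one showing the fewest colour patterns. We may take it to be an orbit of some $G_{(E)}$, and then its first entries form a uniform piece.

\begin{claim}
Some closed locally normal subgroup $K$ has an infinite orbit, and has all its infinite orbits inside one uniform piece.
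\end{claim}

\begin{proof}
We define $R=K_0\ge K_1\ge\dots\ge K_m=K$. If $K_{i-1}$ has no infinite orbit in $O_i$, put $K_i=K_{i-1}$. Otherwise choose a uniform piece $N$ inside such an orbit and put $K_i=K_{i-1}\cap R_{(O_i\setminus N)}$. We must show that $K_i$ has an infinite orbit.

Choose $E$ so that $A=(K_{i-1})_{(E)}$ and $B=R_{(O_i\setminus N,E)}$ are normal in $G_{(E)}$. By Definition \ref{defin:jordan} and Lemma \ref{lem:orbit}, some $x\in N$ has infinite orbits under both. Take $g\in A$ with $gx\notin\cls x$. By Lemma \ref{lem:orbit} there is $h\in B_{(x)}$ with $hgx\notin\cls{gx}$. Then $g^{-1}hgh^{-1}\in A\cap B$ moves $x$ to a free point outside $\cls x\cup\acl(E)$, hence outside $\acl(E,x)$. So $(A\cap B)x$ is infinite.
\end{proof}

By Lemma \ref{lem:orbit} we may assume that $K$ is a normal subgroup of $G_{(E)}$ and that the piece is uniform over $E$. Let $U$ be the union of the infinite orbits of $K$. It is a union of classes. Put $K'=K_{(X\setminus U)}$.

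\begin{claim}
Every $x\in U$ has an infinite $K'$-orbit.
\end{claim}

\begin{proof}
The finite orbits of $K$ have bounded size, so there is $e\ge1$ with $g^e\in K'$ for all $g\in K$. It suffices to find, for each $r$, an element $g\in K$ such that $x,gx,\dots,g^rx$ lie in distinct classes. Given such a $g$, Lemma \ref{lem:orbit} provides $k\in K$ fixing $x,\dots,g^{r-1}x$ such that $gkg^rx$ lies in a new class. Then $gk$ works for $r+1$.
\end{proof}

Suppose that $B\subseteq U$ is a finite union of classes and that $g\in K'$ preserves the colours of the points of $B$. Let $t$ enumerate another class in $U$. By Lemma \ref{lem:orbit}, $K'_{(gB)}gt$ is an infinite definable subset of $G_{(E)}t$. By uniformity, some element of $K'$ agrees with $g$ on $B$, preserves the colours of $t$, and moves $t$ off its class. The same applies to $g^{-1}$. Going back and forth, we obtain a non-trivial colour preserving permutation which is a limit of elements of $K'$, and so lies in $G$.
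\end{proof}

We now record two ways of finding Jordan sets.

\begin{lem}\label{lem:chain}
Let $R$ be locally normal and let $O$ be an $R$-invariant piece. Suppose that every piece $N\subseteq O$ contains an infinite orbit of $R_{(O\setminus N)}$. Then every piece in $O$ contains a piece which is a Jordan set for $R$ on $O$.
\end{lem}

\begin{proof}
Given a piece $N_0\subseteq O$, choose $x\in N_0$ with infinite $R_{(O\setminus N_0)}$-orbit, and put $N_{j+1}=R_{(O\setminus N_j)}x$. For $j\ge1$ the group $R_{(O\setminus N_j)}$ is normalized by $R_{(O\setminus N_{j-1})}$, which is transitive on $N_j$. So all its orbits in $N_j$ have the same size, and by induction every $N_j$ is infinite. The sets $N_j$ decrease and are definable over one finite set. Hence $N_{j+1}=N_j$ for some $j$.
\end{proof}

\begin{lem}\label{lem:minimal}
If some minimal piece consists of free points, then $G$ has a subgroup of Jordan type. It also has two non-trivial elements with disjoint supports.
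\end{lem}

\begin{proof}
Consider the enumerations of classes with first entry in the minimal piece. Every infinite definable set of these projects onto almost all of the piece, so there is a bound on the number of pairwise disjoint such sets. Hence one of them, say $T$, cannot be split into two infinite definable sets. We may take $T$ to be an orbit of some $G_{(E)}$. Let $U$ be the union of the classes enumerated in $T$; it is disjoint from $E$.

For finite $B\supseteq E$, the tuples in $T$ whose classes miss $B$ have infinite $G_{(B)}$-orbits, so they form a single orbit. By induction on length, any two sequences of the same finite length from $T$, each enumerating distinct classes, are conjugate over any finite subset of $X\setminus U$. As $G$ is closed, any two members of $T$ with distinct classes are interchanged by an element of $G$ fixing all other points. Thus $R=G_{(X\setminus U)}$ has as infinite orbits the coordinate projections of $T$. These are minimal pieces, and removing finitely many classes from one of them leaves a Jordan set.
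\end{proof}

\noindent {\bf From here to the end of Section \ref{section:free} we assume that no minimal piece consists of free points.} Let $Z$ be the set of free points and $Y=X\setminus Z$. Thus $[Z]\subseteq\Sigma_0$.

For $a\in Z$, the pieces $G_{(E)}a$ with $E\cap\cls a=\emptyset$ form a filter base. Let $\Delta(a)$ be the non-empty closed set of types containing all of them. We call these types the {\em duplicates} of $a$. Note that if $N$ is definable over $E$ and $a\in N\setminus\acl(E)$, then $\Delta(a)\subseteq[N]$.

\begin{lem}\label{lem:duplicate}
Free points in different classes have no common duplicate. In particular, if $g\in G$ fixes a duplicate of $a$, then $ga\in\cls a$.
\end{lem}

\begin{proof}
Suppose that $a$ and $b\notin\cls a$ have a common duplicate. Then every $b'$ in the piece $M=G_{(a)}b$ shares a duplicate with $a$, and so lies in $G_{(E)}a$ whenever $E$ misses $\cls a\cup\cls{b'}$. As $M$ is not minimal, there are $E$ and $b_1,b_2\in M\setminus\acl(E)$ in different $G_{(E)}$-orbits. By Lemma \ref{lem:neumann}, applied to $G_{(b_1,b_2)}$, we may assume that $E$ misses $\cls a$. But then $b_1,b_2\in G_{(E)}a$.
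\end{proof}

\section{Points that are not free}\label{section:algebraic}

In this section we show that finitely many colours suffice to fix $Y$ pointwise.

\subsection{Chains and circuits}

A {\em chain for $a$ over $E$} is a sequence $y_1,\dots,y_l$, possibly empty, such that
\[
a\in\acl(y_1,\dots,y_l)\quad\text{and}\quad y_i\notin\acl(E,a,y_1,\dots,y_{i-1})\text{ for all }i.
\]
By moving the tails of the sequence successively, we see that a chain over $E$ is mapped to a chain over any given $E'\supseteq E$ by some element of $G_{(E,a)}$. Let $Y_1$ be the set of points that have a chain over $\emptyset$. Then $\acl(\emptyset)\subseteq Y_1\subseteq Y$. Put $Y_2=Y\setminus Y_1$.

\begin{lem}\label{lem:exchange}
If $a\notin Y_1$ and $a\in\acl(E,b)\setminus\acl(E)$, then $b\in\acl(E,a)$ and $b\notin Y_1$.
\end{lem}

\begin{proof}
Suppose that $b\notin\acl(E,a)$. List $E$ as $e_1,\dots,e_r$ and put $e_{r+1}=b$. We choose points $y_i\notin\acl(a,y_{<i})$ with $e_i\in\acl(y_{\le i})$. If $e_i\notin\acl(a,e_{<i})$, apply an element of $G_{(a,e_{<i})}$ to the sequence $(e_j)$ so that $e_i\notin\acl(a,y_{<i})$, and put $y_i=e_i$. Otherwise $i\le r$, so $G_{(e_{\le i})}a$ is infinite. Choose $y_i$ in this orbit and outside $\acl(a,y_{<i})$; then $e_i\in\acl(y_i,e_{<i})$. The result is a chain for $a$, a contradiction.

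If $b\in Y_1$, take a chain $(y_i)$ for $b$ over $E\cup\{a\}$. The least $i$ with $a\in\acl(E,y_{\le i})$ contradicts what we have just proved.
\end{proof}

For a normal subgroup $K$ of $G$ and a finite set $B$, let $\cl_K(B)$ be the union of the finite orbits of $K_{(B)}$. This is a $G$-equivariant closure operation, and $\cl_K(B)\supseteq\cl_G(B)=\acl(B)$. The next lemma labels points by distinct finite numbers, in the spirit of the fixing types of \cite{LNS}. We use the usual language of matroids; two points are {\em parallel} if each is in the closure of the other.

\begin{lem}\label{lem:count}
Let $O$ be a $G$-invariant set disjoint from $\cl_K(\emptyset)$. Suppose that $B\mapsto\cl_K(B)\cap O$ takes finite subsets of $O$ to finite sets and has the exchange property. Then there is $S\subseteq O$ such that $G_{\{S\}}$ preserves the parallel class of every point of $O$ that lies in a circuit of size at least three.
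\end{lem}

\begin{proof}
Let $a_1,a_2,\dots$ represent the parallel classes in question. Call $B\subseteq O\setminus\{a\}$ a {\em petal} of $a$ if $B\cup\{a\}$ has least size among the circuits through $a$ of size at least three. Parallel points have the same petals. It suffices to build $S$ so that the numbers of petals of the $a_j$ contained in $S$ are finite and distinct.

At stage $j$ we add petals of $a_j$, one at a time, until $S$ contains more petals of $a_j$ than of any earlier $a_i$. Let $D$ consist of $a_1,\dots,a_j$ and the finitely many points already in $S$. Moving a petal by $K_{(a_j)}$, we obtain a petal $B$ in which all points but the last are independent over $D$. Since any $|B|-1$ points of $B$ span $B$ over $a_j$, every proper subset of $B$ is independent over $D$. Add $B$ to $S$.

We must check that this creates no new petal $C$ of $a_i$ for $i<j$. Such a $C$ meets $B$, and each point of $C\cap B$ depends on the rest of $C\cup\{a_i\}$. So $B\subseteq C$. By the choice of $B$, the point $a_i$ is then in the closure of $(C\setminus B)\cup\{a_j\}$. This gives a circuit through $a_i$ of size at most $|C|$, which must have size two. But $a_i$ is parallel neither to $a_j$ nor to a point of $C$.
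\end{proof}

By Lemma \ref{lem:exchange}, this applies to $K=G$ and $O=Y_2$, and the parallel class of $a\in Y_2$ is $\cls a$. Moreover $a\in\acl(B)$ for some minimal finite set $B$ disjoint from $\cls a$. The same lemma shows that $B\cup\{a\}$ is a circuit in $Y_2$ of size at least three. We obtain the following.

\begin{cor}\label{cor:Y2}
There is $S\subseteq Y_2$ such that $G_{\{S\}}$ preserves every class in $Y_2$.
\end{cor}

\subsection{Fixing the points that have chains}

Since $G$ has finitely many orbits on $X$, there is an $n$ such that every point of $Y_1$ has a chain of length at most $n$. From now on all chains have length at most $n$.

\begin{lem}\label{lem:fibred}
There is an attainable subgroup $H$ such that:
\begin{enumerate}
\item $H$ acts trivially on $[Y_1]$.
\item Every point of $Y_1$ has a chain such that $H$ preserves the class of each free term.
\end{enumerate}
\end{lem}

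\begin{proof}
For a set $U$ definable over $E$, let $B(U)$ be the set of points of $Y_1$ having no chain over $E$ that avoids $U$. This does not depend on the choice of $E$. So $B(U)$ is definable, increases with $U$, and satisfies $gB(U)=B(gU)$. Call $U$ {\em admissible} if $U\cap Y_1=\emptyset$ and $B(U)=\emptyset$. The empty set is admissible.

Call a piece $N$ with $[N]\subseteq\Sigma_0$ {\em $U$-fixable} if $G_{(F,E)}$ acts trivially on $[N]$ for some $E$ and some thin $F\subseteq\Sigma\setminus[U]$. In the next two claims $U$ is admissible and $Q$ is a piece with $[Q]\subseteq\Sigma_0$.

\begin{claim}\label{claim:inY1}
If $Q\subseteq Y_1$, then $Q$ contains a $U$-fixable piece.
\end{claim}

\begin{proof}
Let $E'$ define $Q$ and $U$. Take $a\in Q\setminus\acl(E')$ and a chain $(y_i)$ for $a$ over $E'$ avoiding $U$. Let $i$ be least with $a\in\acl(E',y_{\le i})$, and put $E=E'\cup\{y_1,\dots,y_{i-1}\}$. For $x$ in the piece $N=G_{(E)}a$ let
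\[
\rho(x)=\{y:(x,y)\in G_{(E)}(a,y_i)\}.
\]
Each $\rho(x)$ is a piece disjoint from $U$. There is an $m$ such that no $m+1$ of them have a common point. Choose $p_x\in[\rho(x)]$ and let $F=\{p_x:x\in N\}$.

Inside any given piece, choose a piece $M$ almost contained in as many sets $\rho(x)$ as possible. Then $M$ has finite intersection with all the others, so $[M]\cap F$ is finite. Hence $F$ is thin. If $h\in G_{(F,E)}$, then $p_x\in[\rho(hx)]$, so the orbits of this group on $N$ have size at most $m$. Apply Lemma \ref{lem:bounded}.
\end{proof}

\begin{claim}\label{claim:outY1}
If $Q$ is disjoint from $Y_1\cup U$, then $Q$ contains a piece $N$ such that $N$ is $U$-fixable or $U\cup N$ is admissible.
\end{claim}

\begin{proof}
Suppose that $B(U\cup N)\ne\emptyset$ for every piece $N\subseteq Q$. A chain avoids one of any $n+1$ disjoint sets. So for pairwise disjoint pieces $N_0,\dots,N_n$,
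\begin{equation}\label{eq:block}
B(U\cup N_0)\cap\dots\cap B(U\cup N_n)=\emptyset.
\end{equation}
Each piece $N\subseteq Q$ contains infinitely many disjoint pieces, so $B(U\cup N)$ is infinite. Choose $s_N\in[B(U\cup N)]\subseteq[Y_1]$.

Apply Lemma \ref{lem:thinning}, taking for $\mathcal D$ the $U$-fixable pieces in $Y_1$. In its second case the set $\{s_N:N\in\mathcal N'\}$ is thin, by Claim \ref{claim:inY1}. So in both cases there are $E$ and a thin $F\subseteq\Sigma\setminus[U]$ such that $G_{(F,E)}$ fixes $s_N$ for all $N\in\mathcal N'$. We may assume that $E$ defines $U$. For $h\in G_{(F,E)}$ we then have $s_N\in[B(U\cup hN)]$. By (\ref{eq:block}), no $N\in\mathcal N'$ has $n+1$ disjoint images under this group. Lemma \ref{lem:bounded} gives a $U$-fixable piece.
\end{proof}

List the pieces $Q_k$ with $[Q_k]\subseteq\Sigma_0$ and the points $a_k$ of $Y_1$. We build increasing admissible sets $U_k$, starting with $U_0=\emptyset$, together with definable sets $N_k$ and thin sets $F_k\subseteq\Sigma\setminus[U_{k-1}]$.

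If $Q_k$ is almost contained in $U_{k-1}$, put $N_k=\emptyset$ and $U_k=U_{k-1}$. Otherwise the claims give a piece $N_k\subseteq Q_k$ of one of two kinds. If $N_k$ is $U_{k-1}$-fixable, put a thin set witnessing this into $F_k$, and let $U_k=U_{k-1}$. If not, let $U_k=U_{k-1}\cup N_k$. In all cases, take a chain for $a_k$ avoiding $U_{k-1}$, over a set defining $U_{k-1}$, and put one duplicate of each free term into $F_k$. These duplicates lie outside $[U_{k-1}]$.

The set
\[
F=\bigcup_k\Big(F_k\setminus\bigcup_{j<k}[N_j]\Big)
\]
is thin, because every $[Q_k]$ meets some $[N_j]$, and $F\cap[N_j]\subseteq F_1\cup\dots\cup F_j$. Let $H$ be the common stabilizer of the two sets given by Lemma \ref{lem:mark}, for $F\cap\Sigma_0$, and of the colouring given by Lemma \ref{lem:generic} for the groups $G_{(F_k)}$.

We show by induction that $H$ fixes $F_k$ pointwise, and also $[N_k]$ if $N_k$ is of the first kind. A point of $F_k\setminus F$ lies in some $[N_j]$ with $j<k$, and $N_j$ is of the first kind because $F_k$ misses $[U_{k-1}]$. So $H\le G_{(F_k)}$, and Lemma \ref{lem:generic}(2) completes the inductive step. Now (2) follows from Lemma \ref{lem:duplicate}. For (1), note that $N_k$ is of the first kind whenever $Q_k\subseteq Y_1$, so $H$ fixes a dense subset of $[Y_1]$.
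\end{proof}

\begin{thm}\label{thm:nonfree}
The group $G_{(Y)}$ is attainable.
\end{thm}

\begin{proof}
There are finitely many $G$-invariant partitions of $X$. So there is an attainable normal subgroup $K$ whose partition into orbits refines that of every other. Its finite orbits have bounded size, and hence are single points. By Corollary \ref{cor:Y2}, $K$ fixes $Y_2$ pointwise. By Lemma \ref{lem:fibred} we may assume that $K$ acts trivially on $[Y_1]$. Write $\cl=\cl_K$, and let $O$ be the set of points of $Y_1$ moved by $K$. We must show that $O$ is empty.

\begin{claim}\label{claim:finite}
$|\cl(E)\cap O|$ is finite, and so is bounded in terms of $|E|$.
\end{claim}

\begin{proof}
Let $K'$ consist of the $g\in K$ which, for every finite $B$, preserve almost every finite orbit of $K_{(B)}$. This is a normal subgroup of $G$, attainable by Lemma \ref{lem:generic}. So it has the same orbits as $K$. For $g\in K'$, the union of the finite $K_{(E)}$-orbits not preserved by $g$ is a finite set definable over $E\cup gE$, so its size is bounded. By Lemma \ref{lem:neumann}, $K'$ can move any finite union of $K_{(E)}$-orbits in $\cl(E)\cap O$ off itself. The claim follows.
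\end{proof}

\begin{claim}\label{claim:exch}
If $a,b\in O$ and $a\in\cl(E,b)\setminus\cl(E)$, then $b\in\cl(E,a)$.
\end{claim}

\begin{proof}
Otherwise the sets $\rho(x)=\{y:(x,y)\in K_{(E)}(a,b)\}$, for the infinitely many $x\in K_{(E)}a$, are pieces in $Y_1$. They are permuted transitively by $K_{(E)}$, so they are all almost equal. But no point lies in more than $|K_{(E,b)}a|$ of them.
\end{proof}

By Lemma \ref{lem:count} and the choice of $K$, there is no circuit of size at least three in $O$. By Theorem \ref{thm:bpp}, each $K$-orbit in $O$ is a minimal piece. So for finite $B\subseteq O$, the group $K_{(B)}$ is transitive on those points of such an orbit that are not parallel to a point of $B$. It follows that $K$ is transitive on the tuples of pairwise non-parallel points of $O$ whose entries lie in prescribed $K$-orbits.

\begin{claim}\label{claim:outside}
If $a\in O\cap\cl(B)$ is not parallel to a point of $B\cap O$, then $a\in\cl(B\setminus O)$.
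\end{claim}

\begin{proof}
Otherwise $a\in\cl(E,b)\setminus\cl(E)$ for some $E\subseteq B$ and $b\in B\cap O$. Then $b\in\cl(E,a)\setminus\cl(E)$ by Claim \ref{claim:exch}. For any $r$, Lemma \ref{lem:neumann} gives pairs $(a_1,b_1),\dots,(a_r,b_r)$ in $K_{(E)}(a,b)$ whose $2r$ entries are pairwise non-parallel. Choose $k\in K$ with $ka_i=a_{i+1}$ and $kb_i=b_i$ for $i<r$. Then $b_i\in\cl(E,a_i)$ and $a_{i+1}\in\cl(kE,b_i)$. So all the $a_i$ lie in $\cl(E,kE,a_1)$. For large $r$ this contradicts Claim \ref{claim:finite}.
\end{proof}

Let $H\le K$ be as in Lemma \ref{lem:fibred}. Let $a\in O$, and let $B$ be the set of terms of the chain provided there. Points parallel to $a$ lie in $\acl(a)$, so they are not in $B$. Hence $a\in\cl(B\setminus O)$ by Claim \ref{claim:outside}. Each point of $B\setminus O$ is either fixed by $K$ or is free, so its $H$-orbit has size at most $\kappa$. As $|B|\le n$, the orbits of $H$ on $O$ have bounded size. Therefore $G_{(O)}$ is attainable, and $O$ is empty by the choice of $K$.
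\end{proof}

\section{Free points}\label{section:free}

Put $L=G_{(Y)}$. Call a piece $N\subseteq Z$ {\em fixable} if $L_{(T)}$ acts trivially on $[N]$ for some thin $T\subseteq\ov X$.

\begin{lem}\label{lem:clopen}
The closure of a $G_{(E)}$-invariant open subset of $[Z]$ has the form $[B]$ with $B\subseteq Z$ definable over $E$.
\end{lem}

\begin{proof}
Let $N$ and $P$ be pieces in the same orbit of $G_{(E)}$ on $Z$, both definable over $E'$. Choose $a\in N$ and $b\in P$ outside $\acl(E')$, and $g\in G_{(E)}$ with $ga=b$. Then $\Delta(b)\subseteq[gN]\cap[P]$. So for each infinite orbit $O$ of $G_{(E)}$ on $Z$, the open set either misses $[O]$ or is dense in it.
\end{proof}

Hence there is a $G$-invariant set $W\subseteq Z$, empty or infinite, such that no piece in $W$ is fixable and the fixable pieces are dense in $Z\setminus W$. Let $\mathcal D$ be the family of fixable pieces that are orbits of groups $G_{(E)}$. It is still dense in $Z\setminus W$. By Lemma \ref{lem:duplicate}, if $N\in\mathcal D$ and $g$ acts trivially on $[N]$, then $g$ preserves the class of every point of $N$.

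\begin{thm}\label{thm:Wempty}
If $W$ is empty, then $D(\mathfrak A)$ is finite. If moreover $\acl$ is a geometry, then $D(\mathfrak A)=2$.
\end{thm}

\begin{proof}
List $\mathcal D$ as $N_1,N_2,\dots$, and let $T_k\subseteq\ov Z$ witness that $N_k$ is fixable. As before, $T=\bigcup_k(T_k\setminus\bigcup_{j<k}\ov{N_j})$ is thin. Let $F$ consist of $T\cap\Sigma$ and one duplicate of each point of $T\cap Z$. If $N$ is a piece with $\ov N\cap T=\emptyset$, then $[N]\cap F$ is finite. So $F$ is thin. Let $S\subseteq Z$ be given for $F$ by Lemma \ref{lem:mark}(2), and take a $\kappa$-colouring which is injective on every class.

Suppose that $g\in L$ preserves $S$ and this colouring. Then $g$ fixes $T$ pointwise. By induction on $k$, it fixes $T_k$, hence $[N_k]$, and hence $\ov{N_k}$, pointwise. So $g$ acts trivially on $[Z]$, and $g=1$ by Lemma \ref{lem:duplicate}. The first statement now follows from Theorem \ref{thm:nonfree}.

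If $\acl$ is a geometry, then $\kappa=1$ and $Y_1$ is empty. The union of $S$ and the subset of $Y$ given by Corollary \ref{cor:Y2} then has trivial stabilizer.
\end{proof}

For the rest of this section we assume that $W$ is infinite, and we construct a subgroup of Jordan type. Since finite sets are thin, Lemma \ref{lem:bounded} gives the following principle.
\begin{quote}
$(\ast)$ If $T$ is thin and $P\subseteq W$ is a piece, then the hypothesis of Lemma \ref{lem:bounded} fails for $L_{(T)}$ and $P$.
\end{quote}

\subsection{Control}

In $\mathbb Q^*$ one cannot move the points of an arc without moving those of the opposite arc. The following notion describes links of this kind in general.

\begin{defin}
A definable set $A\subseteq W$ {\em controls} a piece $P\subseteq W$ if there is a closed set $\Phi\subseteq[A]\times[P]$ such that:
\begin{enumerate}
\item $\Phi$ is invariant under some $G_{(E)}$.
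\item $\Phi$ projects onto $[P]$.
\item The sections $\Phi(p)=\{q:(p,q)\in\Phi\}$ have bounded finite size.
\end{enumerate}
\end{defin}

Say that a tuple $t\in\ov X^{\,r}$ {\em pins} a piece $Q$ over $E$ if $Q$ has no $r+1$ pairwise disjoint images under $G_{(E,t)}$. A tuple that pins $Q$ pins every larger piece. The next lemma is the main step. Note that it reverses the direction of the dependence.

\begin{lem}\label{lem:reverse}
Let $A\subseteq X$ be definable, let $P\subseteq W$ be a piece, and fix $E$ and $r$. If every piece in $P$ is pinned over $E$ by a tuple in $\ov A^{\,r}$, then $P$ controls a piece in $A\cap W$.
\end{lem}

\begin{proof}
Call a definable set $U\subseteq A\cap W$ {\em safe} if every piece in $P$ is pinned over $E$ by an $r$-tuple from $\ov{A\setminus U}$. The empty set is safe.

\begin{claim}
There are a safe set $U$ and a piece $P'\subseteq(A\cap W)\setminus U$ such that $U\cup N$ is unsafe for every piece $N\subseteq P'$.
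\end{claim}

\begin{proof}
Otherwise there are safe sets $U_1\subseteq U_2\subseteq\cdots$ such that every piece in $A\cap W$ has infinite intersection with some $U_k$. Pin the $k$-th piece $Q$ in $P$ by a tuple $t_Q$ from $\ov{A\setminus U_k}$. Those entries of the tuples that lie in $\ov W$ form a thin set.

Apply Lemma \ref{lem:thinning}, with the family $\mathcal D$, to each of the $r$ coordinates in turn. We get a family $\mathcal N$, dense in some piece of $P$, with the following property. In each coordinate, either the entries of the $t_Q$ for $Q\in\mathcal N$ all lie in the closure of one member of $\mathcal D$, or those outside $\ov Y$ form a thin set. Since $L$ fixes $\ov Y$ pointwise, there is a thin $T\supseteq E$ such that all these entries have $L_{(T)}$-orbits of size at most $\kappa$. Then each $Q\in\mathcal N$ has at most $r\kappa^r$ pairwise disjoint images under $L_{(T)}$, contrary to $(\ast)$.
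\end{proof}

For a piece $N\subseteq P'$, consider the pieces $Q\subseteq P$ that are not pinned over $E$ by any $r$-tuple from $\ov{A\setminus(U\cup N)}$. Let $\Omega(N)$ be the closure of the union of the corresponding sets $[Q]$. It is non-empty, it increases with $N$, and it is clopen by Lemma \ref{lem:clopen}.

If $N_0,\dots,N_r$ are pairwise disjoint, then $\Omega(N_0)\cap\dots\cap\Omega(N_r)$ is empty. Otherwise, since dense open subsets of a non-empty clopen set intersect, a single piece $Q$ would occur in the definition of every $\Omega(N_i)$. But $Q$ is pinned by an $r$-tuple from $\ov{A\setminus U}$, and this tuple avoids some $\ov{N_i}$.

Now put
\[
\Phi=\{(p,q)\in[P]\times[P']:p\in\Omega(N)\text{ for every piece }N\subseteq P'\text{ with }q\in[N]\}.
\]
This set is closed. It is invariant under $G_{(E')}$ if $E'\supseteq E$ defines $A$, $P$, $P'$ and $U$. It projects onto $[P']$ by compactness, and its sections have size at most $r$.
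\end{proof}

In what follows, equalities and inclusions involving the operation $*$ are understood up to finite sets. Two sets {\em overlap} if their intersection is infinite. For definable $A\subseteq W$, Lemma \ref{lem:clopen} gives a definable set $A^*\subseteq W$ such that $[A^*]$ is the closure of the union of the $[P]$ with $P$ controlled by $A$. The operation is monotone and $G$-equivariant, and $A\subseteq A^*$. Call $A$ {\em saturated} if $A^*=A$.

\begin{lem}\label{lem:star}
Let $A,B,C\subseteq W$ be definable.
\begin{enumerate}
\item $A^{**}=A^*$.
\item If $A^*$ overlaps $B$, then $B^*$ overlaps $A$.
\item The saturated sets form a Boolean algebra of subsets of $W$. If $C$ is saturated, then $(A\cap C)^*=A^*\cap C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A^*$ control $P$ by a $G_{(E)}$-invariant set $\Phi$. The set $[A^*]$ is the union of a closed nowhere dense set $F$ and countably many sets $[M]$ with $M$ controlled by $A$. The group $L_{(F,E)}$ has orbits of bounded size on $\Phi(F)$, so $\Phi(F)$ has empty interior by $(\ast)$. By Baire's theorem some $\Phi([M])$ contains a non-empty clopen set $[P']$. Composing the two relations shows that $A$ controls $P'$. This applies to every piece in $P$, so $P\subseteq A^*$.

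(2) Let $A$ control a piece $P\subseteq B$ by $\Phi$, with sections of size at most $r$. A piece $Q\subseteq P$ is pinned by the $r$-tuple $(p,\dots,p)$ whenever $\Phi(p)$ meets $[Q]$. Apply Lemma \ref{lem:reverse}.

(3) Intersections of saturated sets are saturated, and complements are saturated by (2). The set $(A\cap C)^*\cup(W\setminus C)$ is therefore saturated. It contains $A$, so it contains $A^*$. The reverse inclusion $(A\cap C)^*\subseteq A^*\cap C$ is clear.
\end{proof}

\subsection{Saturated sets}

We show first that saturated sets support automorphisms, and then that there are small saturated sets.

\begin{lem}\label{lem:support}
Let $C$ be a saturated piece definable over $E$. Then every point of $C\setminus\acl(E)$ has an infinite orbit under $G_{(X\setminus C,E)}$.
\end{lem}

\begin{proof}
Put $V=X\setminus C$ and fix $l\ge1$. Say that $u\in C^l$ {\em separates} $v,v'\in V^l$ if $(u,v)$ and $(u,v')$ lie in different $G$-orbits.

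\begin{claim}
There is a thin $S\subseteq C$ such that every pair separated by a tuple in $C^l$ is separated by a tuple in $S^l$.
\end{claim}

\begin{proof}
Call a definable $U\subseteq C$ {\em dispensable} if every such pair is separated by a tuple from $C\setminus U$. Let $U$ be dispensable and let $P\subseteq C\setminus U$ be a piece. Suppose that $U\cup N$ is dispensable for no piece $N\subseteq P$. Then for each $N$ there is a pair $(v,v')$ whose separating tuples in $(C\setminus U)^l$ exist and all meet $N$. They also meet every image of $N$ under $G_{(E',v,v')}$, where $E'$ defines $C$ and $U$. So $(v,v')$ pins $N$ over $E'$. By Lemma \ref{lem:reverse}, $P$ controls a piece in $V\cap W$, which is impossible as $C$ is saturated.

Hence there are dispensable sets $U_1\subseteq U_2\subseteq\cdots$ such that every piece in $C$ overlaps some $U_k$. Separate the $k$-th pair by a tuple from $C\setminus U_k$, and let $S$ be the set of all entries used.
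\end{proof}

Let $R_l$ be the group of all $g\in L_{(E)}$ such that $(gu,v)$ and $(u,v)$ lie in the same $G$-orbit for all $u\in C^l$ and $v\in V^l$. The $R_l$ form a decreasing sequence of closed normal subgroups of $G_{(E)}$.

If $g\in L_{(S,E)}$, then no tuple from $S$ separates $v$ and $gv$. So $gu$ does not separate them, and $(gu,v)$ is in the orbit of $(gu,gv)$, which is that of $(u,v)$. Thus $L_{(S,E)}\le R_l$. If a point $x\in C\setminus\acl(E)$ had a finite $R_l$-orbit, then $R_l$ would have orbits of bounded size on the piece $G_{(E)}x$, contrary to $(\ast)$.

For tuples $a,b$ write $a\equiv b$ if they lie in the same $R_l$-orbit for all $l$. On each $X^j$ the orbit relations of the $R_l$ are definable over $E$, so they are eventually equal to $\equiv$. It follows that the $\equiv$-class of each $x\in C\setminus\acl(E)$ is infinite, and that $\equiv$ has the back and forth property. Hence, if $x\equiv y$, some $g\in\bigcap_lR_l$ maps $x$ to $y$. The permutation that agrees with $g$ on $C$ and with the identity on $V$ preserves all $G$-orbits on tuples. As $G$ is closed, it lies in $G_{(V,E)}$.
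\end{proof}

\begin{lem}\label{lem:small}
Let $C$ be a saturated piece. Let $U_1\subseteq U_2\subseteq\cdots$ be definable subsets of $C$ such that every piece in $C$ overlaps some $U_k$. Then $(C\setminus U_k)^*\ne C$ for some $k$. Consequently $U_k$ contains a saturated piece.
\end{lem}

\begin{proof}
The last statement follows by taking $C\setminus(C\setminus U_k)^*$. Suppose that $(C\setminus U_k)^*=C$ for all $k$. We shall find thin sets $F_k\subseteq[C\setminus U_k]$ such that the $k$-th piece $Q_k$ in $C$ has no $\kappa+1$ pairwise disjoint images under $G_{(F_k)}$. Their union is thin, and this contradicts $(\ast)$.

Let $C\setminus U_k$ control a piece $P\subseteq Q_k$ by a $G_{(E)}$-invariant set $\Phi$. We may assume that $P$ is an orbit of $G_{(E)}$. For $x\in P$ let $\Psi(x)$ be the non-empty closed set $\Phi^{-1}(\Delta(x))$. The map $\Psi$ is $G_{(E)}$-equivariant. By Lemma \ref{lem:duplicate}, each type lies in $\Psi(x)$ for only finitely many $x$.

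Each $\Psi(x)$ is nowhere dense. Otherwise, by Lemma \ref{lem:clopen}, it contains $[B]$ for a piece $B\subseteq Z$ definable over $E\cup\{x\}$. Take $y\in B\setminus\acl(E,x)$. Then $\Delta(y)\subseteq\Psi(x')$ for all $x'\in G_{(E,y)}x$, and this orbit is infinite because $x$ is free.

Since the sections of $\Phi$ are finite, $\Phi^{-1}(q)$ has non-empty interior for only countably many $q$. Choose $q$ in the Cantor set $[P]$ with $\Phi^{-1}(q)$ nowhere dense, and distinct points $x_i\in P$ converging to $q$. The sets $\Delta(x_i)$ also converge to $q$, so every neighbourhood of $\Phi^{-1}(q)$ contains almost all the $\Psi(x_i)$. Hence $F_k=\bigcup_i\Psi(x_i)$ is thin.

Let $g\in G_{(F_k)}$. The set $\{y\in gP:g\Psi(g^{-1}y)=\Psi(x_i)\}$ is finite, contains $gx_i$, and is definable over $E\cup gE\cup\{x_i\}$. As $gx_i$ is free, it lies in $\cls{x_i}$ or in $\acl(E,gE)$. So $gx_i\in\cls{x_i}$ for almost all $i$. Any $\kappa+1$ images of $Q_k$ therefore all meet one class $\cls{x_i}$, and cannot be pairwise disjoint.
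\end{proof}

Call a piece $N\subseteq W$ {\em simple} if $M^*\cap N=M$ for every piece $M\subseteq N$. A piece inside a simple piece is simple. If $N$ is not simple, it contains disjoint pieces $N_0,N_1$ with $N_0^*=N_1^*$. Indeed, if $M^*$ overlaps $N\setminus M$, we may intersect $M$ and $N\setminus M$ with $M^*\cap(N\setminus M)^*$ and apply Lemma \ref{lem:star}(3).

\begin{lem}\label{lem:simple}
Some saturated piece is a finite disjoint union of simple pieces.
\end{lem}

\begin{proof}
Suppose first that there is no simple piece. If $(W\setminus U)^*=W$, then every piece in $W\setminus U$ contains a pair $N_0,N_1$ as above, and $(W\setminus(U\cup N_0))^*=W$. Treating the pieces of $W$ in turn, we contradict Lemma \ref{lem:small}. So there is a simple piece $P$.

We show that the simple pieces are dense in $P^*$. Let $P$ control $Q$ by $\Phi$, with sections of size at most $m$, and suppose that $Q$ contains no simple piece. By repeated splitting and Lemma \ref{lem:star}(3), there are disjoint pieces $Q_0,\dots,Q_m\subseteq Q$ with a common value $C=Q_i^*$. The closed sets $\Phi^{-1}([Q_i])$ have empty intersection. By compactness there are pieces $B_i\subseteq P$ with $[B_i]\supseteq\Phi^{-1}([Q_i])$ and $\bigcap_iB_i$ finite. Now $B_i$ controls $Q_i$, so $B_i=B_i^*\cap P\supseteq C\cap P$. But $C\cap P$ is infinite, since $(C\cap P)^*=C$. This is a contradiction.

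Apply Lemma \ref{lem:small} to $P^*$, with $U_k$ the union of the first $k$ simple pieces in $P^*$. We obtain a saturated piece covered by finitely many simple pieces, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:Winfinite}
If $W$ is infinite, then $G$ has a subgroup of Jordan type.
\end{thm}

\begin{proof}
Let $U=P_1\cup\dots\cup P_m$ be as in Lemma \ref{lem:simple}, with $m$ least. Then every saturated piece in $U$ overlaps every $P_i$. By Lemma \ref{lem:star}(3), a saturated subset of $U$ is therefore determined by its intersection with $P_1$.

Let $K$ be the locally normal group of all elements of $G_{(X\setminus U)}$ that preserve every $P_i$. Let $N\subseteq P_i$ be a piece, and let $C\subseteq U$ be any set almost equal to $N^*$ with $C\cap P_i$ exactly equal to $N$. Such sets exist because $P_i$ is simple. Lemma \ref{lem:support}, with $E$ defining $C$ and all the $P_j$, shows that
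\begin{equation}\label{eq:move}
K_{(X\setminus C)}\text{ has an infinite orbit in }N.
\end{equation}
By Lemma \ref{lem:chain}, some piece $J\subseteq P_1$ is a Jordan set for $K$ on $P_1$. We show that the locally normal group $R=K_{(P_1\setminus J)}$ is of Jordan type. It has the infinite orbit $J$, and it moves only free points.

Let $O\subseteq P_i$ be an infinite orbit of $R$. Suppose that $O^*$ overlaps $P_1\setminus J$. By Lemma \ref{lem:star}(2), $P_1\setminus J$ controls a piece $Q\subseteq O$. For suitable $E$ the group $R_{(E)}$ then has finite orbits on $[Q]$, and hence on $Q\setminus\acl(E)$ by Lemma \ref{lem:duplicate}. This contradicts Lemma \ref{lem:orbit}.

So $O^*\cap P_1$ is a piece almost contained in $J$. Every element of $R$ almost preserves it, so it is almost equal to $J$ by Theorem \ref{thm:bpp}. Hence $O^*=J^*$, and $O=J^*\cap P_i$ as $P_i$ is simple. Thus $R$ has at most one infinite orbit in each $P_i$.

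Finally let $N\subseteq O$ be a piece. Then $N^*\subseteq J^*$, so in (\ref{eq:move}) we can choose $C$ with $C\cap P_1$ contained in $J$. For this choice $K_{(X\setminus C)}\le R_{(O\setminus N)}$. Lemma \ref{lem:chain} now gives the last condition of Definition \ref{defin:jordan}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:two}]
If $G$ has a subgroup of Jordan type, apply Theorem \ref{thm:infinite}. If it has none, our standing assumption holds by Lemma \ref{lem:minimal}, and $W$ is empty by Theorem \ref{thm:Winfinite}. Apply Theorem \ref{thm:Wempty}.
\end{proof}

\section{The exceptional structures}\label{section:examples}

A Jordan set $J$ of a transitive group is {\em proper} unless its complement has a finite size $k$ and the group is $(k+1)$-transitive. The theorem of Adeleke and Macpherson \cite{AM} says that an infinite primitive group which has a proper Jordan set and is not highly transitive preserves a structure of one of the kinds (2)--(4) below. See \cite{ABM} for the limit structures and for $\omega$-categorical examples of them.

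\begin{cor}\label{cor:list}
Suppose that $D(\mathfrak A)=\omega$. Then there are a piece $P$ and a $G_{\{P\}}$-invariant partition of $P$ into finite blocks on which $G_{\{P\}}$ acts primitively, and this action satisfies one of the following.
\begin{enumerate}
\item It is highly transitive.
\item It preserves a linear order, a circular order, a linear betweenness relation or a separation relation.
\item It preserves a semilinear order, a general betweenness relation, a $C$-relation or a $D$-relation.
\item It preserves a Steiner system, or a limit of Steiner systems, of betweenness relations or of $D$-relations.
\end{enumerate}
If moreover $G$ is primitive, then $\acl(E)=E$ for every $E$.
\end{cor}

\begin{proof}
Let $O$ be an infinite orbit of a subgroup $R$ of Jordan type. The group $G_{\{O\}}$ is transitive on $O$ and has finitely many block systems. Let $P$ be an infinite block, minimal under inclusion. All proper blocks of $G_{\{P\}}$ in $P$ are finite, so this group acts primitively on the images of a maximal finite block.

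An infinite Jordan set $J\subseteq P$ for $R$ on $O$ is a union of these blocks, since a point in the same block as a fixed point has a finite orbit. So $J$ gives a Jordan set for the action on blocks. If that action is not $(k+1)$-transitive, choose $J$ missing at least $k$ blocks. It is then proper, and the theorem of \cite{AM} applies.

If $G$ is primitive, then all points are free because some are, and the classes are single points.
\end{proof}

There is also a test which is easy to apply.

\begin{cor}\label{cor:supports}
If no two non-trivial automorphisms of $\mathfrak A$ have disjoint supports, then $D(\mathfrak A)$ is finite. If moreover $\acl$ is a geometry, then $D(\mathfrak A)=2$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:minimal}, no minimal piece consists of free points. Suppose that $W$ is infinite. Splitting a simple piece gives two disjoint saturated pieces, and each supports a non-trivial automorphism by Lemma \ref{lem:support}. So $W$ is empty, and Theorem \ref{thm:Wempty} applies.
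\end{proof}

\begin{ex}
An automorphism of the Rado graph taking $a$ to $b\ne a$ moves every vertex adjacent to exactly one of $a$ and $b$. Any two sets of this form intersect, so Corollary \ref{cor:supports} gives the known value two.
\end{ex}

\begin{ex}
For $\mathbb Q$, and for the union of infinitely many copies of $K_n$, the whole automorphism group is of Jordan type. The structures $\mathbb Q^*$ and $S(3)$ of \cite{LNS} are built from a partition of $\mathbb Q$ into two or three dense sets. The order automorphisms that preserve the parts and are supported in a given bounded interval with rational endpoints form a subgroup of Jordan type, with two or three infinite orbits.
\end{ex}

\begin{ex}
Expand $\mathbb Q$ by an equivalence relation with infinitely many classes, all dense. The stabilizer of an equivalence class induces a dense subgroup of $\Aut(\mathbb Q,<)$ on it, so the conclusion of Corollary \ref{cor:list} holds. However, a non-trivial automorphism moves all points of some interval, so a subgroup of Jordan type would have an orbit $O$ meeting infinitely many equivalence classes. Then $O$ contains two disjoint pieces dense in the same interval, and neither contains a Jordan set. The distinguishing number is two.
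\end{ex}

\begin{ex}
In a vector space of countably infinite dimension over a finite field, every piece contains the complement of a finite subspace, which is a Jordan set. But no point is free, so the distinguishing number is finite. Thus the second condition of Definition \ref{defin:jordan} cannot be omitted.
\end{ex}

\section{Conclusion}

Theorem \ref{thm:main} separates the finite from the infinite distinguishing numbers for all $\omega$-categorical structures. Together with Theorem \ref{thm:two}, it gives the exact value when algebraic closure is a geometry, and so for every homogeneous structure in a finite relational signature with strong amalgamation.

In the remaining cases our argument superimposes several colourings, and it does not determine the finite value. Some loss is unavoidable, since automorphisms of finite support can force any given finite number of colours. We conjecture that they are the only cause: an $\omega$-categorical structure with no subgroup of Jordan type, in which every non-trivial automorphism moves infinitely many points, should have distinguishing number two.

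\end{document}
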